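\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pf}{\noindent{\bf Proof}: }
\newcommand{\done}{\hfill{\bf q.e.d.}}

\begin{document}
\title{\bf Riemannian Submersions of $S^{15}$ and the Distance between Points of a Fibre}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that every Riemannian submersion of $S^{15}$ with connected 7-dimensional fibres is congruent to the Hopf fibration. This contains Ranjan's theorem on substantial submersions and simplifies Wilking's proof of the general case. The free loop space is replaced by a manifold of dimension 22, and the parity of the indices is read off from one determinant.
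\end{abstract}

\section{Introduction}

Riemannian submersions of round spheres with totally geodesic fibres were classified in \cite{E}, \cite{R1} and \cite{GWZ}. Gromoll and Grove \cite{GG2} assumed only that the fibres are connected. They showed that the Hopf fibrations are still the only examples, except possibly for submersions $S^{15}\to M^8$. Ranjan \cite{R2} treated this case for submersions which are substantial along every fibre, a nondegeneracy condition on the integrability tensor. He starts from the compactness of the holonomy group, identifies the group by means of characteristic classes and the list of transitive actions on $S^7$, and then studies metrics on a principal $Spin(8)$ bundle. In \cite{R3} he gave another argument for the case where one fibre is a great sphere.

Wilking \cite{Wi} removed the extra hypothesis altogether. All geodesics of $M$ are closed, and he applies Morse theory on the free loop space of $M$, together with a general criterion for the parity of the index of a closed geodesic. One may ask:

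{\it Can the closed geodesics of $M$ be controlled without the loop space?}

A closed geodesic of length less than $\pi$ lifts to a minimizing arc in $S^{15}$. It is therefore determined by the two ends of this arc, which lie in one fibre. So we study the spherical distance between two points of the same fibre, and obtain a short proof of the following.

\begin{theorem}\label{main}
Let $f:S^{15}\to M^8$ be a Riemannian submersion of the unit sphere with connected fibres. Then $f$ is congruent to the Hopf fibration $S^{15}\to S^8(1/2)$.
\end{theorem}

The main theorem of \cite{R2} is the special case where $f$ is substantial along every fibre. As in \cite{Wi}, the equilateral triangle required in the second theorem of \cite{R2} also becomes unnecessary.

\begin{theorem}\label{diam}
A closed Riemannian manifold with sectional curvature $\geq1$, diameter $\pi/2$ and the integral cohomology ring of the Cayley plane is isometric to the standard $CaP^2$.
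\end{theorem}

The gain from using pairs of points is threefold. Only the geodesics which are to be excluded occur as critical points, so no index of a long or iterated geodesic is needed. No homology of a loop space is needed either, because the relevant groups vanish: a punctured fibre is contractible. Finally, the Hessian is a $14\times14$ matrix, and the parity of its index is the sign of a determinant. We use no result of \cite{GG2}, \cite{R2}, \cite{R3} or \cite{Wi}. The classical theorems we do use are stated where they are needed.

\noindent{\bf Acknowledgement:} The theorems above are Wilking's, and so is the plan of applying Morse theory to closed geodesics of odd index. What is offered as new is the finite-dimensional argument of Sections 2--4. The parameter $\lambda$ in Section 3 imitates Bott's twisted boundary conditions \cite{Bo2}, and Section 4 uses a form of Morse's lacunary principle. Sections 5 and 6 consist of classical arguments (compare \cite{Be} and \cite{GWZ}), and I recall the closing comparison of volumes from \cite{Wi}. No novelty is claimed for them.

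\section{The Space of Pairs}

This section introduces the function to be studied and finds its critical points. We write $F_b=f^{-1}(b)$, and $w^v$ for the vertical part of a vector $w$. Geodesics have unit speed.

The map $f$ is a fibre bundle with connected fibres, so $M$ is simply connected and hence orientable. By Browder's theorem \cite{Br}, the connected fibre of a bundle of compact manifolds whose total space is a sphere, and whose base is not a point, has the homotopy type of $S^1$, $S^3$ or $S^7$. Thus each $F_b$ is a homotopy 7-sphere.

A great circle which is horizontal at one point is horizontal everywhere, and the horizontal great circles are exactly the horizontal lifts of the geodesics of $M$ (see \cite{O}). Hence the geodesic flow $\phi_t$ on the unit tangent bundle $UM$ satisfies $\phi_{2\pi}=\mathrm{id}$. The least period of a geodesic is $2\pi/j$ for an integer $j$, and $j$ is bounded because the injectivity radius is positive. So only finitely many $\ell\in(0,\pi)$ are lengths of closed geodesics, and for each of them $\phi_\ell$ has finite order.

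For a closed geodesic $\gamma:[0,\ell]\to M$, let $P$ be its Poincar\'e map
$$(y(0),y'(0))\mapsto(y(\ell),y'(\ell)),$$
where $y$ runs through the 14-dimensional space of normal Jacobi fields. The differential of $\phi_\ell$ at $\dot\gamma(0)$ is $1\oplus P$, so $P$ has finite order. Put $r=\dim\ker(P-1)$.

Now consider the closed 22-dimensional manifold
$$W=\{(p,q)\in S^{15}\times S^{15}: f(p)=f(q)\}$$
and the spherical distance $d:W\to[0,\pi]$. This function is smooth where $0<d<\pi$. By a {\it critical point} we always mean one in this region.

\begin{theorem}\label{crit}
A point $(p,q)\in W$ with $d(p,q)=\ell\in(0,\pi)$ is critical if and only if the minimizing arc $c:[0,\ell]\to S^{15}$ from $p$ to $q$ is a horizontal lift of a closed geodesic $\gamma$. Near such a point the critical set is a submanifold of dimension $8+r$.
\end{theorem}

\pf The tangent vectors of $W$ are the pairs $(w_0,w_1)$ with $f_*w_0=f_*w_1$. The derivative of $d$ along such a pair is
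$$\ip{\dot c(\ell)}{w_1}-\ip{\dot c(0)}{w_0}.$$
It vanishes on all vertical pairs exactly when $c$ is horizontal. It then vanishes on all pairs exactly when $f_*\dot c(0)=f_*\dot c(\ell)$.

Since $\phi_\ell$ has finite order, its fixed set is a submanifold of $UM$, of dimension $1+r$ at $\dot\gamma(0)$. The horizontal lifts of a vector are parametrized by a fibre, which adds 7 to the dimension. Finally, $\dot c(0)\mapsto(c(0),c(\ell))$ is an embedding because $0<\ell<\pi$. \done

\section{The Hessian of the Distance}

Here we prove the central fact.

\begin{theorem}\label{parity}
At a critical point, the null space of the Hessian of $d$ is the tangent space of the critical set. The number of negative eigenvalues is odd, and so is the number of positive eigenvalues.
\end{theorem}

Fix a critical point $(p,q)$, with $c$, $\gamma$, $\ell$, $P$ and $r$ as above. Let $\mathcal J$ be the 28-dimensional space of normal Jacobi fields along $c$. As $0<\ell<\pi$, the map $J\mapsto(J(0),J(\ell))$ identifies $\mathcal J$ with the space of pairs of vectors normal to $c$ at $p$ and $q$. Each $J\in\mathcal J$ comes from a variation $c_s$ of $c$ through unit speed great circles. We put
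$$y=f_*J,\qquad u=J^v,\qquad \eta=\nabla_s(f_*\dot c_s)|_{s=0},\qquad \mu=\nabla_s(\dot c_s^{\,v})|_{s=0}.$$
Since $\dot c^{\,v}=0$, the field $\mu$ is vertical and $|f_*\dot c_s|^2=1-|\dot c_s^{\,v}|^2$ is stationary at $s=0$. Thus $\eta$, like $y$, is normal to $\gamma$.

Choose a continuous orthonormal frame of the vertical spaces along $c$, and one of the normal spaces along $\gamma$. As $M$ is orientable, we can and do make the latter agree at $t=0$ and $t=\ell$. Then $y,u,\eta,\mu$ take values in $\R^7$. The pair $(y,u)$ gives the components of $J$. By the product rule, $(\eta,\mu)$ gives the components of $J'$ plus a linear function of $J$. So the values of $y,u,\eta,\mu$ at any one time are linear coordinates on $\mathcal J$.

\begin{lemma}\label{flow}
There is a matrix $D$ with $\det D>0$ such that $\mu(\ell)=D\mu(0)$ for all $J\in\mathcal J$. If $\mu(0)=0$, then $(y(\ell),\eta(\ell))=P(y(0),\eta(0))$.
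\end{lemma}

\pf The equation $\mu(t)=0$ says that the curve $s\mapsto\dot c_s(t)$ is tangent at $s=0$ to the manifold of horizontal unit vectors. This manifold is invariant under the geodesic flow of $S^{15}$, so $\mu(t)=0$ if and only if $\mu(0)=0$. Hence $\mu(t)=D_t\mu(0)$ for a continuous family of invertible matrices with $D_0=1$. We take $D=D_\ell$.

If $\mu(0)=0$, all the $c_s$ can be chosen horizontal. They then project to geodesics, so $y$ is a Jacobi field and $\eta=y'$. \done

\begin{lemma}\label{hess}
The bilinear form
$$I(J,K)=\Big[\ip{\eta_J}{y_K}+\ip{\mu_J}{u_K}\Big]_{t=0}^{t=\ell}$$
on $\mathcal J$ is symmetric. On the fields with $y(0)=y(\ell)$ it is the Hessian of $d$.
\end{lemma}

\pf Let $h$ be a function near $b=f(p)$ with $\nabla h(b)=\dot\gamma(0)=\dot\gamma(\ell)$ and $\nabla^2h(b)=0$. On a neighbourhood of $(p,q)$ in $S^{15}\times S^{15}$ define
$$G(p',q')=\mathrm{dist}(p',q')+h(f(p'))-h(f(q')).$$
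Then $G=d$ on $W$. If $e_0,e_1$ are the initial and final velocities of the minimizing arc from $p'$ to $q'$, then
$$dG(w_0,w_1)=\Big[\ip{f_*e_i-\nabla h}{f_*w_i}+\ip{e_i^v}{w_i^v}\Big]_{i=0}^{i=1}.$$
The first factor of each product vanishes at $(p,q)$, so $dG=0$ there. Differentiating along the curve $(c_s(0),c_s(\ell))$ shows that the Hessian of $G$ on $\mathcal J$ is $I$. Both claims follow. \done

Let $Z\subset\mathcal J$ be the 21-dimensional subspace where $u(0)=0$. For $\lambda>0$ and $a=(a_1,a_2)\in\R^7\times\R^7$, let $J^a_\lambda\in Z$ be the field with
$$y(0)=\lambda y(\ell)=a_1,\qquad u(\ell)=a_2.$$
Using this field, define a $14\times14$ matrix $Q_\lambda$ by
$$Q_\lambda a=(\lambda\eta(\ell)-\eta(0),\ \mu(\ell)).$$
Then $\ip{Q_\lambda a}{a'}=I(J^a_\lambda,J^{a'}_{1/\lambda})$, and the symmetry of $I$ gives
\begin{equation}\label{sym}
Q_\lambda^T=Q_{1/\lambda}.
\end{equation}

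\begin{lemma}\label{det}
We have $\dim\ker Q_1=r$ and
$$(-\lambda)^7\,\sin^{14}\!\ell\,\det Q_\lambda=\det D\,\det(\lambda P-1).$$
\end{lemma}

\pf Consider the linear map $L:Z\to\R^{21}$,
$$L(J)=(\lambda y(\ell)-y(0),\ \lambda\eta(\ell)-\eta(0),\ \mu(\ell)).$$
We write it first in the coordinates $(y(0),\eta(0),\mu(0))$, using Lemma \ref{flow}, and then in the coordinates $(\lambda y(\ell)-y(0),y(0),u(\ell))$. The two matrices are
$$\begin{pmatrix}\lambda P-1&*\\0&D\end{pmatrix}\qquad\mbox{and}\qquad\begin{pmatrix}1&0\\ {*}&Q_\lambda\end{pmatrix}.$$
Comparing their kernels at $\lambda=1$ gives the first claim.

For the second claim we change from the first coordinates to the second by way of $(y(0),y(\ell),u(\ell))$. If $y(0)=0$, then $J(0)=0$, so $(\eta(0),\mu(0))=J'(0)$ and $J(\ell)$ is $\sin\ell$ times the parallel translate of $J'(0)$. Parallel translation has determinant 1 in continuous orthonormal frames. Hence the first step has determinant $\sin^{14}\ell$. The second step consists of seven blocks
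$\left(\begin{smallmatrix}-1&\lambda\\1&0\end{smallmatrix}\right)$
and an identity block, so it has determinant $(-\lambda)^7$. \done

\noindent{\bf Proof of the theorem}: The arc $c$ stays critical if we slide it along its great circle, or move it to other horizontal lifts of $\gamma$. These motions span an 8-dimensional space of null vectors of the Hessian. They move $p$ in the direction $\dot c(0)$ and in all vertical directions, so the fields $J^a_1$ form a complement to this space in $T_{(p,q)}W$. On the complement the Hessian is $Q_1$. The nullity is therefore $8+r$, and the first assertion follows from Theorem \ref{crit}.

Put $\lambda=1-\varepsilon$. As $P$ has finite order,
$$\det(\lambda P-1)=\det(1-\lambda P)=\varepsilon^r\prod(1-\lambda\zeta),$$
where $\zeta$ runs through the eigenvalues of $P$ other than 1. These equal $-1$ or come in conjugate pairs, so the product is positive at $\lambda=1$. By Lemma \ref{det},
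$$\lim_{\varepsilon\to0}\varepsilon^{-r}\det Q_\lambda<0.$$
On the other hand, in an orthonormal basis whose last $r$ vectors span $\ker Q_1$,
$$Q_\lambda=\begin{pmatrix}Q'+O(\varepsilon)&O(\varepsilon)\\O(\varepsilon)&\varepsilon B+O(\varepsilon^2)\end{pmatrix},$$
where $Q'$ is the nondegenerate part of $Q_1$. Dividing the last $r$ rows by $\varepsilon$ shows that the limit equals $\det Q'\det B$, with $\det B=1$ if $r=0$.

Differentiating (\ref{sym}) at $\lambda=1$ shows that $B$ is skew-symmetric. Since $\det B\neq0$, it follows that $r$ is even and $\det B>0$. So the symmetric matrix $Q'$ has even size $14-r$ and negative determinant. It therefore has an odd number of eigenvalues of each sign. \done

\begin{corollary}\label{anti}
Every fibre is invariant under $p\mapsto-p$, and every geodesic of $M$ has period $\pi$.
\end{corollary}

\pf Let $\gamma$ be a geodesic starting at $b$ and let $p\in F_b$. Lifting $\gamma$ from $p$ gives $f(-p)=\gamma(\pi)$, which does not depend on the choice of $p$. So the antipodal map permutes the fibres. It induces an isometric involution $\sigma$ of $M$ with $\sigma(\gamma(t))=\gamma(t+\pi)$ for every geodesic $\gamma$. We must show that $\sigma=\mathrm{id}$.

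By Theorem \ref{parity} no critical point is a maximum of $d$. Hence $d$ attains the value $\pi$, which means that $\sigma$ fixes some point $b$. If $\sigma\neq\mathrm{id}$, then $\sigma_*x=-x$ for some unit vector $x\in T_bM$. The geodesic with initial vector $x$ then satisfies $\gamma(t+\pi)=\gamma(-t)$. Differentiating at $t=-\pi/2$ gives $\dot\gamma(\pi/2)=0$, which is absurd. \done

\section{The Length of the Closed Geodesics}

We now show that the critical points just studied do not exist. Homology is taken with coefficients in $\mathbb Z_2$.

\begin{theorem}\label{zoll}
Every geodesic of $M$ has least period $\pi$.
\end{theorem}

\pf Let $X=\{d<\pi\}\subset W$, and let $\Delta=\{d=0\}$ be the diagonal. By Corollary \ref{anti}, the projection $(p,q)\mapsto p$ makes $X$ a bundle over $S^{15}$ with fibres $F_{f(p)}\setminus\{-p\}$. These are punctured homotopy spheres, hence contractible. Since $\Delta$ is a section,
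$$H_*(X,\Delta)=0.$$

The sets $X^t=\{d\leq t\}$, $t<\pi$, are compact. For small $t$ they deformation retract to $\Delta$, which is a nondegenerate minimum of $d^2$. There are finitely many critical values, and the critical manifolds are nondegenerate by Theorem \ref{parity}. So Morse--Bott theory \cite{Bo1} gives, for a critical value $\ell$ and small $\delta>0$,
$$H_j(X^{\ell+\delta},X^{\ell-\delta})=\bigoplus_C H_{j-\mathrm{ind}\,C}(C),$$
where $C$ runs through the components of the critical set at level $\ell$.

Suppose there are critical points. Let $i$ be the least index that occurs, and $\ell$ the {\it highest} level at which it occurs. Put $X^\pm=X^{\ell\pm\delta}$. All indices are odd, so those above level $\ell$ are at least $i+2$. Therefore
$$H_{i-1}(X^-,\Delta)=0,\qquad H_i(X^+,X^-)\neq0,\qquad H_{i+1}(X,X^+)=0.$$
Consider the exact sequences
$$H_i(X,\Delta)\to H_i(X,X^-)\to H_{i-1}(X^-,\Delta),$$
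$$H_{i+1}(X,X^+)\to H_i(X^+,X^-)\to H_i(X,X^-).$$
The first gives $H_i(X,X^-)=0$ and the second gives $H_i(X,X^-)\neq0$, a contradiction. By Theorem \ref{crit}, $M$ has no closed geodesic of length less than $\pi$. Corollary \ref{anti} completes the proof. \done

\begin{corollary}\label{base}
$\vol\,M\geq\vol\,S^8(1/2)$.
\end{corollary}

\pf By Weinstein's theorem \cite{We}, if all geodesics of a closed $n$-manifold have least period $2\pi\rho$, then its volume is an integer multiple of $\vol\,S^n(\rho)$. \done

\section{The Volume of the Fibres}

The next estimate works in the opposite direction.

\begin{theorem}\label{fibre}
Every fibre $F$ has $\vol\,F\geq\vol\,S^7$, with equality only if $F$ is a great sphere.
\end{theorem}

\pf Crofton's formula (see \cite{Ho}) says that the mean value of $\#(F\cap\Sigma)$ over all 9-dimensional linear subspaces $\Sigma\subset\R^{16}$ is $2\,\vol\,F/\vol\,S^7$.

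Since $F$ is 6-connected and $F=-F$, there is an odd map $S^7\to F$. It is built by extending over one hemisphere of each of $S^0\subset S^1\subset\dots\subset S^7$ in turn, and defining it on the other by oddness. By the Borsuk--Ulam theorem, its projection to $\Sigma^\perp\cong\R^7$ has a zero. So every $\Sigma$ meets $F$ in at least two points, and the inequality follows.

Suppose $F$ is not totally geodesic. Take a geodesic $\alpha$ of $F$ whose curvature vector in $S^{15}$ is nonzero at $p=\alpha(0)$, and let $q=\alpha(t)$ for a small $t>0$. By Taylor's formula,
$$q\notin\R p+T_pF\qquad\mbox{and}\qquad p\notin\R q+T_qF.$$
The plane spanned by $p$ and $q$ thus meets $T_pF$ and $T_qF$ only in $0$, and so does a generic $\Sigma$ containing this plane. Such a $\Sigma$ meets $F$ transversally at $\pm p$ and $\pm q$. All nearby subspaces then meet $F$ in at least four points, so the inequality is strict. \done

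\section{Proof of the Main Theorem}

By Fubini's theorem, Theorem \ref{fibre} and Corollary \ref{base},
$$\vol\,S^{15}=\int_M\vol\,F_b\,db\ \geq\ \vol\,S^7\cdot\vol\,S^8(1/2)=\frac{\pi^4}{3}\cdot\frac{\pi^4}{840}=\vol\,S^{15}.$$
As $\vol\,F_b$ is continuous in $b$, it equals $\vol\,S^7$ for every $b$. So all fibres are great spheres. One could now quote \cite{E}, \cite{R1} or \cite{GWZ}, but the remaining step is short.

Fix $b$, and let $F_b$ be the unit sphere of the subspace $E\subset\R^{16}$. The horizontal space at each $p\in F_b$ is $E^\perp$. Write $x\cdot p\in E^\perp$ for the horizontal lift of $x\in T_bM$ at $p$. For a unit vector $x$, the fibre over $\exp_b(tx)$ is
\begin{equation}\label{graph}
\{p\cos t+(x\cdot p)\sin t: p\in F_b\}.
\end{equation}
For $t=\pi/4$ this set is the unit sphere of a linear subspace, which is then a graph over $E$. Hence $p\mapsto x\cdot p$ extends to a linear map on $E$. We obtain a bilinear map
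$$T_bM\times E\to E^\perp\qquad\mbox{with}\qquad|x\cdot p|=|x|\,|p|.$$

Fix unit vectors $x_0$ and $p_0$, and identify $T_bM$ and $E$ with $E^\perp$ by $x\mapsto x\cdot p_0$ and $p\mapsto x_0\cdot p$. This gives an 8-dimensional real algebra with unit and with a multiplicative Euclidean norm. By Hurwitz's theorem (see \cite{Ha}, Chapter 6), such an algebra is isometrically isomorphic to the Cayley numbers $Ca$. By (\ref{graph}), the fibres of $f$ are now the unit spheres of the subspaces
$$\{(p,mp):p\in Ca\},\quad m\in Ca,\qquad\mbox{and}\qquad\{0\}\times Ca$$
of $Ca\times Ca$. These are the fibres of the Hopf fibration. The fibres determine the metric of the base, so Theorem \ref{main} is proved. \done

\section{Diameter Rigidity for $CaP^2$}

\noindent{\bf Proof of Theorem \ref{diam}}: Gromoll and Grove \cite{GG1} show that such a manifold has a point at which $w\mapsto\exp(\frac{\pi}{2}w)$ is a Riemannian submersion, with connected fibres, of the unit tangent sphere $S^{15}$ onto an 8-dimensional submanifold. They also show that the manifold is the standard Cayley plane if this submersion is congruent to the Hopf fibration (see also \cite{Wi2}, Section 1.3). Theorem \ref{main} supplies the congruence. \done

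\end{document}
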